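\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Polarization Holds in Every Admissible Decoding Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Existing proofs of polarization depend on the order in which the transformed symbols are decoded. They cover the lexicographic order, orders obtained by scaling a fixed finite pattern, and the Reed--Muller order. In this paper, we prove that polarization takes place in every order that respects the coordinatewise partial order on the indices. This holds for every mixing $\ell\times\ell$ kernel over a prime field and for any number of correlated sources. At length $\ell^n$, all but a fraction $8k\sqrt{(\ell-1)/n}$ of the conditional entropies are doubly exponentially close, in $k$, to $0$ or $1$. The bound is uniform in the order, the source and the number of terminals. Every such order therefore yields optimal-rate codes under successive decoding. In particular, every monotone chain rule polarizes without path scaling, and the known bound for the Reed--Muller order is improved. The proof compares each symbol with its counterpart on a random face of the index cube, and uses neither martingales nor symmetries of the order.
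\end{abstract}

\section{Introduction}

Ar{\i}kan's polar codes \cite{arikan09} achieve capacity through the phenomenon of polarization. A Kronecker power of a small matrix is applied to independent copies of a random variable, and the resulting symbols are revealed one at a time. Almost every symbol is then either nearly determined by its predecessors or nearly uniform given them. This has been established for sources \cite{arikan10}, prime alphabets \cite{sta09}, larger kernels \cite{ksu10,mt14} and multiple access channels (MAC) \cite{at12}, and its speed has been studied in detail \cite{at09,bgnrs22}. All of these works reveal the symbols in lexicographic order, in which the conditional entropies form a martingale.

Other orders have appeared in two main settings. The first is multi-terminal coding, where the order determines how the rate is divided among the terminals. Ar{\i}kan \cite{arikan12} introduced monotone chain rules, which interleave the lexicographic orders of the terminals. He proved polarization when a fixed chain is scaled, so that each of its steps is repeated many times. The MAC codes of \cite{mahdavifar16} likewise apply the lexicographic recursion to a fixed building block. Decoding along general chains was studied recently in \cite{ren25}, where the polarization guarantee is again the one for scaled chains.

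The second setting is that of Reed--Muller (RM) codes. Abbe and Ye \cite{ay20} proved that binary symmetric-output channels also polarize when the symbols are sorted by degree. Their proof is quite different from Ar{\i}kan's and relies on the self-similarity of that order. A version for whole degree layers was obtained in \cite{assv24}. This version, like the capacity theorems for RM codes \cite{rp24,as23}, uses the affine symmetry of the codes. Decoding schedules have also been proposed as a design parameter in practice \cite{zhang26}.

These results leave open a basic question: \emph{in which orders does a polar transform polarize?} Some restriction is needed, since the reverse of the lexicographic order gives no polarization at all. The orders above are nevertheless very few among those that are compatible with the triangular structure of the transform. To the best of our knowledge, no theorem was available for the others, including arbitrary monotone chains and the orders that lie between the polar and RM orders.

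We prove that all compatible orders polarize, for every kernel that polarizes in the usual sense. Our bound is explicit and does not depend on the order, the source or the number of terminals. Each such order gives Slepian--Wolf codes and MAC codes whose rates approach the dominant face and whose block error probability vanishes. For monotone chains, these codes can be decoded with $O(N\log N)$ operations at length $N$.

The proof compares a transformed symbol with the corresponding symbol of a shorter transform, applied to one face of the index cube. A comparison of this kind, between lengths $N/2$ and $N$, underlies the interlacing argument of \cite{ay20}. We also use the fact that fixing a few random coordinates barely changes the distribution of an index, which is a counterpart of the nesting property exploited in \cite{rp24}. Our main observation is that the comparison is valid for every compatible order, and that the chain rule determines its average slack exactly. No recursion on the order is then required.

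The paper is organized as follows. Section \ref{S:problem} defines the model and states the main theorem. Section \ref{S:prelim} collects the properties of two reliability parameters, and Section \ref{S:faces} proves the theorem. The coding scheme is described in Section \ref{S:scheme} and analyzed in Section \ref{S:perf}. Section \ref{S:ext} gives two extensions, and Section \ref{S:concl} closes with the remaining questions.

\textit{Notations:} We write $[n]=\{1,\dots,n\}$. Throughout, $q$ is a prime, and entropies are taken to base $q$ unless stated otherwise. For integer vectors, $\va\le\vb$ means $a_r\le b_r$ for all $r$. The Hamming weight of a vector $\vc$ is $\wt(\vc)$. A \emph{coordinate subspace} is a subspace spanned by standard basis vectors.

\section{Problem Statement}\label{S:problem}

\subsection{Source Model and Decoding Orders}

A source with $m$ terminals is a tuple $(X_1,\dots,X_m,Y)$, where $X_j\in\F$ and $Y$ is arbitrary side information. Let $N=\ell^n$, and take independent copies $(X_{1,\vx},\dots,X_{m,\vx},Y_\vx)$ indexed by $\vx\in[\ell]^n$. We write $\mathbf X$ and $\mathbf Y$ for the collections of all $X_{j,\vx}$ and all $Y_\vx$. Given an invertible $\ell\times\ell$ matrix $K$ over $\F$, called the kernel, each terminal computes
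\begin{equation}\label{eq:transform}
U_{j,\va}=\sum_{\vx\in[\ell]^n}\Big(\prod_{r=1}^nK(a_r,x_r)\Big)X_{j,\vx},\qquad \va\in[\ell]^n .
\end{equation}
The index set of the transformed symbols is $\I=[m]\times[\ell]^n$.

\begin{definition}
Let $\mathcal V_d$ be the span of the first $d$ rows of $K$. The kernel is \emph{mixing} if at least one $\mathcal V_d$ is not a coordinate subspace.
\end{definition}

Equivalently, no column permutation makes $K$ lower triangular. This is the usual condition for polarization over a prime field \cite{ksu10,mt14,bgnrs22}, written for the map from $X$ to $U$. Ar{\i}kan's kernel is $K_2=\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$.

\begin{definition}
A total order $\prec$ on $\I$ is \emph{admissible} if $(j,\va)\prec(j,\vb)$ whenever $\va\le\vb$ and $\va\ne\vb$.
\end{definition}

There is no constraint between different terminals. The following orders are admissible.
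\begin{itemize}
\item The lexicographic order, for $m=1$.
\item Every \emph{monotone chain}, that is, every order whose restriction to each terminal is lexicographic.
\item The RM order, which sorts by $\sum_r a_r$, with ties broken arbitrarily.
\item Every order that sorts by $\sum_r\lambda_ra_r$ with positive weights $\lambda_r$. Geometric weights give the $\beta$-expansion orders of \cite{he17}.
\end{itemize}

For $i\in\I$, define the observation and the conditional entropy
\[
O_i=\big(\mathbf Y,(U_{i'})_{i'\prec i}\big),\qquad H_i=H(U_i|O_i)\in[0,1].
\]
Since the transform is invertible, the chain rule gives
\begin{equation}\label{eq:chain}
\frac1{mN}\sum_{i\in\I}H_i=\bar H,\qquad\text{where }\ \bar H=\frac1mH(X_1,\dots,X_m|Y).
\end{equation}

\subsection{Known Results}

The two results closest to ours are as follows. Neither is used in our proofs.

\begin{theorem}[\cite{arikan12}; see \cite{ren25} for more terminals]\label{T:scaled}
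Let $q=m=2$ and $K=K_2$. Fix a source and a monotone chain of length $N_0$. At length $N$, replace each step of the chain by $N/N_0$ consecutive steps of the same terminal. Then, for every $\delta>0$, the fraction of indices with $\delta<H_i<1-\delta$ tends to $0$ as $N\to\infty$.
\end{theorem}

\begin{theorem}[\cite{ay20}]\label{T:AY}
Let $q=2$, $m=1$ and $K=K_2$, and let $Y$ be the output of a symmetric channel with uniform input $X_1$. Use the RM order with the tie-breaking rule of \cite{ay20}. Fix $\delta\in(0,1/10)$, $\gamma\in(0,1/2)$ and $c>0$. For large $n$, all but a fraction $n^{\gamma-1/2}$ of the indices have either $H_i>1-\delta$ or Bhattacharyya parameter below $N^{-c}$.
\end{theorem}

\subsection{Polarization in an Arbitrary Admissible Order}

For an integer $k\ge1$, put
\[
\beta_k=8k\sqrt{\frac{\ell-1}{n}},\qquad \epsilon_k=q\exp\Big(-\frac{2^k}{10q^3}\Big).
\]

\begin{theorem}\label{T:main}
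Let $K$ be a mixing kernel over a prime field. For all $m,n,k\ge1$, every source and every admissible order,
\[
\big|\{i\in\I:\ \epsilon_k<H_i<1-\epsilon_k\}\big|\le\beta_k\,mN .
\]
\end{theorem}
\begin{proof}
See Section \ref{S:faces}.
\end{proof}

\begin{remark}
Fix $q$ and $\ell$, and take $k=\lceil2\log_2n\rceil$. Then all but a fraction $O(\log n/\sqrt n)$ of the entropies are within $N^{-\Omega(\log N)}$ of $0$ or $1$. This removes the scaling from Theorem \ref{T:scaled}. It also improves Theorem \ref{T:AY} in the exceptional fraction and in the accuracy at both ends. Taking $k=\lfloor\eta\sqrt n\rfloor$ instead gives exceptional fraction $O(\eta)$ and accuracy $\exp(-2^{\eta\sqrt n-O(1)})$.
\end{remark}

\begin{remark}
Neither hypothesis can be dropped. Let $m=1$. If $K$ is not mixing, we may permute its columns to make it lower triangular. Then $U_{1,\va}$ is a nonzero multiple of $X_{1,\va}$ plus a combination of the other $X_{1,\vx}$ with $\vx\le\va$. Hence $H_i=H(X_1|Y)$ for all $i$, in every admissible order. Thus a kernel polarizes either in all admissible orders or in none. For $K_2$ we have $U_{1,\va}=\sum_{\vx\ge\va}X_{1,\vx}$, so the reverse lexicographic order also gives $H_i=H(X_1|Y)$ for all $i$.
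\end{remark}

\begin{remark}
A bound that is uniform in $m$ must count all terminals together. Let $q=2$, $K=K_2$ and $m=N+1$. The last terminal observes a uniform bit $X$, and terminal $j\le N$ observes $X+E_j$, where the $E_j$ are independent Bernoulli$(p_j)$ variables. Consider the monotone chain that reveals the first $j$ symbols of terminal $j$ just before the $j$th symbol of the last terminal. The entropy of the latter symbol equals that of the $j$th transformed symbol of $E_j$ given the earlier ones. It varies continuously from $0$ at $p_j=0$ to $1$ at $p_j=1/2$. So the $p_j$ can be chosen to make every entropy of the last terminal equal to $1/2$.
\end{remark}

\section{Preliminaries}\label{S:prelim}

\subsection{Two Reliability Parameters}

Let $S\in\F$, let $T$ be side information, and let $P_T$ be the conditional distribution of $S$ given $T$. With $\omega=\exp(2\pi\sqrt{-1}/q)$ and $\alpha\in\F$, define
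\[
Z_\alpha(S|T)=\E\sum_{s\in\F}\sqrt{P_T(s)P_T(s+\alpha)},\qquad
M_\alpha(S|T)=\E\Big|\sum_{s\in\F}P_T(s)\,\omega^{\alpha s}\Big|^2 .
\]
Both lie in $[0,1]$ and equal $1$ for $\alpha=0$. Put $Z=\max_{\alpha\ne0}Z_\alpha$ and $M=\max_{\alpha\ne0}M_\alpha$. Bhattacharyya parameters of this kind are used in \cite{arikan09,sta09,mt14}, and a Fourier parameter is used for the high-entropy side in \cite{wd21}.

The quantities $H$, $Z$ and $M$ do not change if a function of $T$ is added to $S$, or if a variable independent of $(S,T)$ is adjoined to $T$. By Jensen's inequality, if $T'$ is a function of $T$, then
\begin{equation}\label{eq:mono}
H(S|T)\le H(S|T'),\qquad Z(S|T)\le Z(S|T'),\qquad M(S|T)\ge M(S|T').
\end{equation}

\begin{lemma}\label{L:param}
Let $\theta=1-1/(10q^3)$. For every pair $(S,T)$:
\begin{enumerate}
\item[(a)] $H(S|T)\le qZ(S|T)$ and $1-H(S|T)\le qM(S|T)$;
\item[(b)] if $H(S|T)\ge1/3$, then $M(S|T)\le\theta$;
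\item[(c)] if $H(S|T)\le2/3$, then $Z(S|T)\le\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{A:param}.
\end{proof}

\subsection{Combining Independent Copies}

The next lemma is the many-copy form of the standard one-step relations for the polar transform.

\begin{lemma}\label{L:combine}
Let $(S^\vw,T^\vw)$, $\vw\in\Lambda$, be finitely many independent copies of $(S,T)$. Write $\mathbf S=(S^\vw)_{\vw\in\Lambda}$ and $\mathbf T=(T^\vw)_{\vw\in\Lambda}$, and let $\vc\in\F^\Lambda$ be nonzero.
\begin{enumerate}
\item[(a)] We have
\[
H(\vc\cdot\mathbf S\,|\,\mathbf T)\ge H(S|T),\qquad M(\vc\cdot\mathbf S\,|\,\mathbf T)\le M(S|T)^{\wt(\vc)}.
\]
\item[(b)] Let $\varphi$ be a linear form with $\varphi(\vc)=1$, and let $C$ be the coset $\mathbf S+\F\vc$. Then
\[
H(\varphi(\mathbf S)\,|\,\mathbf T,C)\le H(S|T),\qquad Z(\varphi(\mathbf S)\,|\,\mathbf T,C)\le Z(S|T)^{\wt(\vc)}.
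\]
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{A:combine}.
\end{proof}

\section{Comparison with Random Faces}\label{S:faces}

We single out two digits $d_-,d_+\in[\ell]$. An index that has digit $d_-$ in $k$ directions is worse than a certain symbol of a shorter transform, and its parameter $M$ is at most the $2^k$th power of that symbol's parameter. An index that has digit $d_+$ in $k$ directions is better in the same sense. We then show that the two entropies being compared are nearly equal on average. This is possible only if most entropies are extremal.

\subsection{Two Digits of a Mixing Kernel}

Let $d_-$ be the smallest $d$ for which $\mathcal V_d$ is not a coordinate subspace. Then $\mathcal V_{d_--1}$ is the coordinate subspace on some set $\Gamma\subset[\ell]$, which is empty if $d_-=1$. The rows of $K$ before row $d_-$ vanish outside $\Gamma$. Row $d_-$ has at least two nonzero entries outside $\Gamma$, since otherwise $\mathcal V_{d_-}$ would be a coordinate subspace.

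Let $d_+$ be the largest $d\le\ell$ for which $\mathcal V_{d-1}$ is not a coordinate subspace. Then $\mathcal V_{d_+}$ is the coordinate subspace on a set $\Delta\subseteq[\ell]$ of size $d_+$. The first $d_+$ rows of $K$ vanish outside $\Delta$, and their restriction to $\Delta$ is an invertible matrix $K'$. Let $\mathbf v\in\F^\Delta$ be the solution of $K'\mathbf v=(0,\dots,0,1)^{\mathsf T}$. Within $\F^\Delta$, the space $\mathcal V_{d_+-1}$ is the annihilator of $\mathbf v$. It is not a coordinate subspace, so $\wt(\mathbf v)\ge2$.

For $K_2$, we have $d_-=1$ and $d_+=2$, the usual minus and plus digits.

\subsection{Faces and Their Induced Orders}

Let $A\subseteq[n]$ be a set of $k$ directions. Split each position as $\vx=(\vw,\vx')$, where $\vw\in[\ell]^A$ and $\vx'\in[\ell]^{[n]\setminus A}$. Fixing $\vw$ selects a \emph{face}. Let $Y^\vw$ be the side information on this face, and let $U^\vw=(U^\vw_{j,\va'})$ be the transform of length $\ell^{n-k}$ of the source symbols on it. The pairs $(U^\vw,Y^\vw)$ are independent and identically distributed, and \eqref{eq:transform} becomes
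\begin{equation}\label{eq:split}
U_{j,(\vb,\va')}=\sum_{\vw\in[\ell]^A}\Big(\prod_{r\in A}K(b_r,w_r)\Big)U^\vw_{j,\va'} .
\end{equation}

For a digit $d$, let $\vd=(d,\dots,d)\in[\ell]^A$, and let $\I(A,d)$ be the set of indices of the form $(j,(\vd,\va'))$. These indices correspond bijectively to the symbols of one face, so $\prec$ induces an order on those symbols. For $i=(j,(\vd,\va'))$, define
\begin{equation}\label{eq:ST}
S^\vw=U^\vw_{j,\va'},\qquad
T^\vw=\Big(Y^\vw,\ \big(U^\vw_{j',\vb'}:\ (j',(\vd,\vb'))\prec i\big)\Big).
\end{equation}
The pairs $(S^\vw,T^\vw)$ are independent copies of one pair $(S,T)$. Put $G_{A,d}(i)=H(S|T)$. The chain rule on a face, taken in the induced order, gives
\begin{equation}\label{eq:facechain}
\frac1{|\I(A,d)|}\sum_{i\in\I(A,d)}G_{A,d}(i)=\bar H .
\end{equation}
This is the same average as in \eqref{eq:chain}.

\begin{lemma}\label{L:compare}
Let $\prec$ be admissible, $|A|=k$ and $i\in\I(A,d)$. Let $(S,T)$ be as in \eqref{eq:ST}.
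\begin{enumerate}
\item[(a)] If $d=d_-$, then $H_i\ge G_{A,d}(i)$ and $M(U_i|O_i)\le M(S|T)^{2^k}$.
\item[(b)] If $d=d_+$, then $H_i\le G_{A,d}(i)$ and $Z(U_i|O_i)\le Z(S|T)^{2^k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{A:compare}.
\end{proof}

\begin{lemma}\label{L:sample}
Suppose $\beta_k\le1$, and fix $d\in[\ell]$. Choose $A$ uniformly among the $k$-subsets of $[n]$, and then choose $i$ uniformly in $\I(A,d)$. The distribution of $i$ is within total variation distance $\beta_k/14$ of the uniform distribution on $\I$.
\end{lemma}
\begin{proof}
See Appendix \ref{A:sample}.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{T:main}]
We may assume $\beta_k\le1$. Put $\tau=\beta_k/14$ and note that $\theta^{2^k}\le\epsilon_k/q$. The set in the theorem is contained in the union of
\[
\mathcal B_-=\{i:\ 1/2\le H_i<1-\epsilon_k\},\qquad
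\mathcal B_+=\{i:\ \epsilon_k<H_i<1/2\}.
\]

Draw $(A,i)$ as in Lemma \ref{L:sample} with $d=d_-$, and write $G=G_{A,d}(i)$. By \eqref{eq:facechain}, $\E G=\bar H$. Since $0\le H_i\le1$, equation \eqref{eq:chain} and Lemma \ref{L:sample} give $|\E H_i-\bar H|\le\tau$. By Lemma \ref{L:compare}(a), the variable $H_i-G$ is nonnegative, and its mean is at most $\tau$.

Suppose that $i\in\mathcal B_-$. Lemmas \ref{L:compare}(a) and \ref{L:param}(a) give
\[
M(S|T)^{2^k}\ge M(U_i|O_i)\ge\frac{1-H_i}{q}>\frac{\epsilon_k}{q}\ge\theta^{2^k}.
\]
Hence $M(S|T)>\theta$, and $G<1/3$ by Lemma \ref{L:param}(b). It follows that $H_i-G>1/6$. Markov's inequality now gives $\Pr(i\in\mathcal B_-)\le6\tau$. A second use of Lemma \ref{L:sample} yields $|\mathcal B_-|\le7\tau mN$.

Next draw $(A,i)$ with $d=d_+$. By Lemma \ref{L:compare}(b), the variable $G-H_i$ is nonnegative, and its mean is again at most $\tau$. If $i\in\mathcal B_+$, then
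\[
Z(S|T)^{2^k}\ge Z(U_i|O_i)\ge\frac{H_i}{q}>\frac{\epsilon_k}{q}\ge\theta^{2^k}.
\]
Hence $G>2/3$ by Lemma \ref{L:param}(c), and $G-H_i>1/6$. As before, $|\mathcal B_+|\le7\tau mN$. The two bounds add up to $\beta_kmN$.
\end{proof}

\section{The Coding Scheme}\label{S:scheme}

Fix an admissible order and an integer $k$ with $\epsilon_k<1/2$. We use the standard polar scheme for distributed source coding, run in this order.

\subsection{Partition and Encoding}

Define
\[
\mathcal L=\{i:\ H_i\le\epsilon_k\},\qquad \mathcal H=\{i:\ H_i\ge1-\epsilon_k\},\qquad \mathcal F=\I\setminus\mathcal L .
\]
Terminal $j$ computes \eqref{eq:transform} and sends the symbols $U_{j,\va}$ with $(j,\va)\in\mathcal F$. Its rate $R_j$ is the number of these symbols divided by $N$.

\subsection{Decoding}

The decoder knows $\mathbf Y$ and processes the indices in the order $\prec$. For $i\in\mathcal F$, it reads $U_i$ from the messages. For $i\in\mathcal L$, it chooses the most likely value of $U_i$ given $\mathbf Y$ and its earlier decisions. Finally, it inverts the transform of each terminal.

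\section{Performance Analysis}\label{S:perf}

\subsection{Achievable Rates and Error Probability}

Let $\rho_j=\frac1N\sum_\va H_{(j,\va)}$ be the rate that the order assigns to terminal $j$.

\begin{theorem}\label{T:code}
For every admissible order, $(\rho_1,\dots,\rho_m)$ lies on the dominant face of the Slepian--Wolf region with side information $Y$. The rates and the block error probability of the scheme satisfy
\[
\sum_{j=1}^m|R_j-\rho_j|\le m(\beta_k+\epsilon_k),\qquad P_e\le mN\epsilon_k\ln q .
\]
\end{theorem}
\begin{proof}
By \eqref{eq:chain}, $\sum_j\rho_j=H(X_1,\dots,X_m|Y)$. For $J\subseteq[m]$, conditioning additionally on all symbols of the terminals outside $J$ gives $\sum_{j\in J}\rho_j\ge H(X_J|X_{[m]\setminus J},Y)$. These are the conditions that define the dominant face.

The quantity $|\mathbf 1\{i\in\mathcal F\}-H_i|$ is at most $\epsilon_k$ on $\mathcal L\cup\mathcal H$ and at most $1$ elsewhere. By Theorem \ref{T:main},
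\begin{equation}\label{eq:round}
\sum_{i\in\I}\big|\mathbf 1\{i\in\mathcal F\}-H_i\big|\le mN(\beta_k+\epsilon_k),
\end{equation}
which proves the rate bound.

For any distribution $P$, the quantity $1-\max_sP(s)\le-\ln\max_sP(s)$ is at most the entropy of $P$ in nats. So the most likely value of $U_i$ given $O_i$ is wrong with probability at most $H_i\ln q$. At the first error of the decoder, all earlier decisions are correct. A union bound over $\mathcal L$ completes the proof.
\end{proof}

With $k=\lceil2\log_2n\rceil$ and fixed $m,q,\ell$, the rate gap is $O(\log n/\sqrt n)$ and the error probability is $N^{-\Omega(\log N)}$. The high-entropy side gives strong randomness extraction, because
\[
H\big((U_i)_{i\in\mathcal H}\,|\,\mathbf Y\big)\ge\sum_{i\in\mathcal H}H_i\ge|\mathcal H|-mN\epsilon_k .
\]

\subsection{Complexity}

We make no claim of efficient decoding for a general admissible order. For monotone chains, the decoder of \cite{ren25} takes order $N^2$ operations in the worst case. The following proposition shows that this cost can be avoided. Its recursion is the $m$-terminal form of those in \cite{arikan12,onay13}.

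\begin{proposition}\label{P:complexity}
Fix $m$, $q$ and $\ell$. For every monotone chain, the decoder can be implemented with $O(N\log N)$ arithmetic operations, given the $N$ single-letter posterior distributions.
\end{proposition}
\begin{proof}
See Appendix \ref{A:complexity}.
\end{proof}

\section{Extensions}\label{S:ext}

\subsection{Multiple Access Channels}

\begin{corollary}
Consider a memoryless $m$-user MAC with input alphabets $\F$ and output $Y$, and let $X_1,\dots,X_m$ be independent and uniform. For every admissible order, there is a code with rates $1-R_j$ whose sum rate is at least $I(X_1,\dots,X_m;Y)-m(\beta_k+\epsilon_k)$. Its average error probability under successive decoding in that order is at most $mN\epsilon_k\ln q$.
\end{corollary}
\begin{proof}
Each sender puts its message on its indices in $\mathcal L$, fills its indices in $\mathcal F$ with frozen values, and transmits the inverse transform. If the frozen values are uniformly random and known to the receiver, the joint distribution is that of Theorem \ref{T:code}. Some fixed choice of frozen values does at least as well as the average.
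\end{proof}

The case $m=1$ gives codes that achieve the symmetric capacity of a point-to-point channel in every admissible order.

\subsection{Codes with a Prescribed Frozen Set}

Call $\mathcal F_0\subseteq\I$ \emph{down-closed} if $(j,\vb)\in\mathcal F_0$ and $\va\le\vb$ imply $(j,\va)\in\mathcal F_0$. For $q=2$, $m=1$ and $K=K_2$, the codes with such frozen sets are the weakly decreasing monomial codes of \cite{bdot16}. Since the order is at our disposal, it can be adapted to a given code.

\begin{corollary}
Let $\mathcal F_0$ be down-closed, and let $D=H(\mathbf X\,|\,\mathbf Y,(U_i)_{i\in\mathcal F_0})$ be the equivocation that it leaves. One can add at most $D+mN(\beta_k+\epsilon_k)$ indices to $\mathcal F_0$ so that successive decoding has block error probability at most $mN\epsilon_k\ln q$.
\end{corollary}
\begin{proof}
List $\mathcal F_0$ first and its complement second, each in lexicographic order. This order is admissible, and $\sum_{i\notin\mathcal F_0}H_i=D$. Add the indices of $\mathcal F\setminus\mathcal F_0$. Their number is bounded by \eqref{eq:round}, and the error probability is bounded as in Theorem \ref{T:code}.
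\end{proof}

In particular, if $D=o(N)$, then freezing $o(N)$ further indices gives vanishing block error probability. No symmetry of the code is assumed beyond the down-closedness of $\mathcal F_0$.

\section{Concluding Remarks}\label{S:concl}

We have shown that, among admissible orders, polarization is a property of the kernel alone. The polar order, the RM order and all monotone chains are covered by one argument and one bound.

This uniformity has a quantitative cost. For the lexicographic order, the known results are stronger: the unpolarized fraction decays polynomially in $N$, and the error probability decays as $\exp(-N^c)$ for some $c>0$ \cite{at09,bgnrs22}. We do not know whether such bounds hold in every admissible order. Our argument stops at $k$ of order $\sqrt n$, where Lemma \ref{L:sample} fails. It also remains open which admissible orders, beyond monotone chains, allow efficient successive decoding.

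\appendices

\section{Proof of Lemma \ref{L:param}}\label{A:param}

Let $P$ be a distribution on $\F$, and let $h(P)$ be its entropy in nats. Write
\[
\hat P(\alpha)=\sum_sP(s)\omega^{\alpha s},\qquad z_\alpha(P)=\sum_s\sqrt{P(s)P(s+\alpha)} .
\]
Jensen's inequality gives
\begin{equation}\label{eq:A1}
h(P)\le2\ln\sum_s\sqrt{P(s)}=\ln\Big(1+\sum_{\alpha\ne0}z_\alpha(P)\Big).
\end{equation}
The inequality $\ln x\le x-1$ and Parseval's identity give
\begin{equation}\label{eq:A2}
\ln q-h(P)\le q\sum_s\Big(P(s)-\frac1q\Big)^2=\sum_{\alpha\ne0}|\hat P(\alpha)|^2 .
\end{equation}
Setting $P=P_T$ and taking expectations proves (a), since $q-1\le q\ln q$.

Because $q$ is prime, all nonzero $\alpha,\xi\in\F$ satisfy
\begin{equation}\label{eq:A3}
1-\cos(2\pi\alpha\xi/q)\ge2\sin^2(\pi/q)\ge8/q^2 .
\end{equation}

For (b), let $e(P)=1-\max_sP(s)$. For $\alpha\ne0$,
\[
1-|\hat P(\alpha)|^2=\sum_{s,s'}P(s)P(s')\Big(1-\cos\frac{2\pi\alpha(s-s')}q\Big)
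\ge\frac8{q^2}\Big(1-\sum_sP(s)^2\Big)\ge\frac{8e(P)}{q^2}.
\]
By \eqref{eq:A1} and the Cauchy--Schwarz inequality,
\[
h(P)\le2\ln\big(1+\sqrt{q\,e(P)}\big)\le2\sqrt{q\,e(P)} .
\]
If $H(S|T)\ge1/3$, it follows that $(\ln q)/3\le2\sqrt{q\,\E e(P_T)}$. Therefore
\[
1-M_\alpha(S|T)\ge\frac8{q^2}\cdot\frac{(\ln2)^2}{36q}\ge\frac1{10q^3}.
\]

For (c), let $f=\sqrt P$, and let $\tilde f(\xi)=q^{-1/2}\sum_sf(s)\omega^{\xi s}$. Then $\sum_\xi|\tilde f(\xi)|^2=1$. Put $F(P)=\tilde f(0)\in[0,1]$. For $\alpha\ne0$, Parseval's identity and \eqref{eq:A3} give
\[
1-z_\alpha(P)=\sum_{\xi\ne0}|\tilde f(\xi)|^2\Big(1-\cos\frac{2\pi\alpha\xi}q\Big)\ge\frac8{q^2}\big(1-F(P)^2\big).
\]
Since $(f(s)+q^{-1/2})^2\le4$, inequality \eqref{eq:A2} gives
\[
\ln q-h(P)\le4q\sum_s\big(f(s)-q^{-1/2}\big)^2=8q\big(1-F(P)\big)\le8q\big(1-F(P)^2\big).
\]
Hence $1-z_\alpha(P)\ge(\ln q-h(P))/q^3$. If $H(S|T)\le2/3$, taking expectations yields
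\[
1-Z_\alpha(S|T)\ge\frac{\ln2}{3q^3}\ge\frac1{10q^3}.
\]

\section{Proof of Lemma \ref{L:combine}}\label{A:combine}

Fix $\vw_0$ with $c_{\vw_0}\ne0$.

For (a), condition additionally on all $S^\vw$ with $\vw\ne\vw_0$. This does not increase the entropy, and it leaves exactly $H(S|T)$. Next, the $S^\vw$ are independent given $\mathbf T$, and the $T^\vw$ are independent. Thus, for $\alpha\ne0$,
\[
M_\alpha(\vc\cdot\mathbf S\,|\,\mathbf T)=\prod_{\vw\in\Lambda}M_{\alpha c_\vw}(S|T)\le M(S|T)^{\wt(\vc)} .
\]

For (b), the vector $\mathbf S-\varphi(\mathbf S)\vc$ is the unique element of $C$ on which $\varphi$ vanishes. It is therefore a function of $C$. So $\varphi(\mathbf S)$ is determined by $C$ and $S^{\vw_0}$, which proves the entropy bound.

Let $Q(\mathbf s)=\prod_\vw P_{T^\vw}(s_\vw)$ be the conditional distribution of $\mathbf S$ given $\mathbf T$. The form $\varphi$ maps each coset bijectively onto $\F$. Adding $\alpha$ to its value corresponds to adding $\alpha\vc$ to $\mathbf s$. When we average over the cosets, their probabilities cancel the normalizing factors. Hence, for $\alpha\ne0$,
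\[
Z_\alpha(\varphi(\mathbf S)\,|\,\mathbf T,C)=\E\sum_{\mathbf s\in\F^\Lambda}\sqrt{Q(\mathbf s)Q(\mathbf s+\alpha\vc)}
=\prod_{\vw\in\Lambda}Z_{\alpha c_\vw}(S|T)\le Z(S|T)^{\wt(\vc)} .
\]

\section{Proof of Lemma \ref{L:compare}}\label{A:compare}

Write $i=(j,(\vd,\va'))$.

\subsection{The Digit $d=d_-$}

Let $\Lambda=([\ell]\setminus\Gamma)^A$, and define
\[
O^*=\Big((T^\vw)_{\vw\in\Lambda},\ (U^\vw,Y^\vw)_{\vw\notin\Lambda}\Big).
\]
We claim that $O_i$ is a function of $O^*$. This is clear for $\mathbf Y$. Consider an index $i'=(j',(\vb,\vb'))\prec i$.
\begin{itemize}
\item Suppose $b_r<d_-$ for some $r\in A$. Row $b_r$ of $K$ vanishes outside $\Gamma$, so the terms of \eqref{eq:split} with $\vw\in\Lambda$ vanish. Hence $U_{i'}$ is a function of $(U^\vw)_{\vw\notin\Lambda}$.
\item Otherwise $\vd\le\vb$. Admissibility gives $(j',(\vd,\vb'))\preceq i'\prec i$. So $U^\vw_{j',\vb'}$ is a component of $T^\vw$ for every $\vw$. By \eqref{eq:split}, $U_{i'}$ is a function of $O^*$.
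\end{itemize}
This proves the claim.

Put $c_\vw=\prod_{r\in A}K(d_-,w_r)$ for $\vw\in\Lambda$. Row $d_-$ has at least two nonzero entries outside $\Gamma$, so $\wt(\vc)\ge2^k$. By \eqref{eq:split}, $U_i$ equals $\vc\cdot\mathbf S$ plus a function of the faces outside $\Lambda$. Those faces are contained in $O^*$ and are independent of $(\mathbf S,\mathbf T)$. The claim and \eqref{eq:mono} therefore give
\[
H_i\ge H(U_i|O^*)=H(\vc\cdot\mathbf S\,|\,\mathbf T),\qquad
M(U_i|O_i)\le M(U_i|O^*)=M(\vc\cdot\mathbf S\,|\,\mathbf T).
\]
Part (a) follows from Lemma \ref{L:combine}(a).

\subsection{The Digit $d=d_+$}

Let $\Lambda=\Delta^A$, and let $L=(K')^{\otimes A}$, which is invertible. The first $d_+$ rows of $K$ vanish outside $\Delta$. So for every $(j',\vb')$, equation \eqref{eq:split} gives
\begin{equation}\label{eq:C1}
\big(U_{j',(\vb,\vb')}\big)_{\vb\le\vd}=L\,\big(U^\vw_{j',\vb'}\big)_{\vw\in\Lambda}.
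\end{equation}
If $(j',(\vd,\vb'))\prec i$, then by admissibility every index on the left of \eqref{eq:C1} precedes $i$. Inverting $L$ shows that $O_i$ determines $U^\vw_{j',\vb'}$ for all $\vw\in\Lambda$. Thus $O_i$ determines $\mathbf T=(T^\vw)_{\vw\in\Lambda}$.

Now apply \eqref{eq:C1} with $(j',\vb')=(j,\va')$. The entry of $L\mathbf S$ indexed by $\vd$ is $U_i$; call this linear form $\varphi(\mathbf S)$. All other entries have indices that precede $i$. Put $\vc=\mathbf v^{\otimes A}$. Then $L\vc$ is the standard basis vector indexed by $\vd$. Hence $\varphi(\vc)=1$, and the other entries of $L\mathbf S$ determine the coset $C=\mathbf S+\F\vc$. Moreover, $\wt(\vc)=\wt(\mathbf v)^k\ge2^k$.

We have shown that $(\mathbf T,C)$ is a function of $O_i$. By \eqref{eq:mono},
\[
H_i\le H(\varphi(\mathbf S)\,|\,\mathbf T,C),\qquad Z(U_i|O_i)\le Z(\varphi(\mathbf S)\,|\,\mathbf T,C).
\]
Part (b) follows from Lemma \ref{L:combine}(b).

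\section{Proof of Lemma \ref{L:sample}}\label{A:sample}

Put $\lambda=\beta_k/8=k\sqrt{(\ell-1)/n}$. Then $\lambda\le1/8$, and in particular $k\le n$. The density of $i=(j,\va)$ with respect to the uniform distribution on $\I$ is
\[
\psi(i)=\E_A\big[\ell^k\,\mathbf 1\{a_r=d\text{ for all }r\in A\}\big].
\]
Let $A'$ be an independent copy of $A$. Under the uniform distribution on $\I$, the function $\psi$ has mean $1$ and second moment
\[
\E\,\ell^{2k-|A\cup A'|}=\E\,\ell^{|A\cap A'|}=\E_A\sum_{B\subseteq A}(\ell-1)^{|B|}\Pr(B\subseteq A').
\]
Since $\Pr(B\subseteq A')\le(k/n)^{|B|}$, this is at most
\[
\Big(1+\frac{(\ell-1)k}n\Big)^k\le e^{\lambda^2}.
\]
By the Cauchy--Schwarz inequality, the total variation distance is at most
\[
\tfrac12\sqrt{e^{\lambda^2}-1}\le\tfrac12\lambda e^{\lambda^2/2}\le\tfrac47\lambda=\beta_k/14 .
\]

\section{Proof of Proposition \ref{P:complexity}}\label{A:complexity}

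Number the symbols of each terminal from $0$ to $N-1$ in lexicographic order, with $a_n$ as the least significant digit. The state of the decoder is a vector $\mathbf p$, where $p_j$ is the number of known symbols of terminal $j$. Let $\Pi(\mathbf p)$ be the joint posterior distribution of the next symbols of all unfinished terminals, given $\mathbf Y$ and the known symbols. This table has at most $q^m$ entries. The distribution needed for the next decision is one of its marginals.

Split the positions into $\ell$ faces along direction $n$, and put $p'_j=\lfloor p_j/\ell\rfloor$. By \eqref{eq:split}, the first $\ell p'_j$ symbols of terminal $j$ are in bijection with its first $p'_j$ symbols on all the faces. Given these symbols and $\mathbf Y$, the vectors of next symbols on the $\ell$ faces are independent. Their distributions are the tables of the faces in state $\mathbf p'$.

The remaining $p_j-\ell p'_j$ known symbols of terminal $j$, and its next symbol, are linear forms in these $\ell$ vectors. Hence $\Pi(\mathbf p)$ is obtained from the $\ell$ face tables by a sum over at most $q^{\ell m}$ configurations and a normalization. This takes a constant number of operations. At length $1$, the table is obtained directly from the single-letter posterior. A conditioning event of probability zero can occur only after an error, and the table may then be set arbitrarily.

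Applying this splitting recursively gives a tree with $\ell^t$ nodes at depth $t$, each of which stores its current table. When a node has received a full group of $\ell$ new symbols of one terminal, it applies $K^{-1}$ and passes one symbol to each child. After every received symbol, a node first updates its children if necessary and then recomputes its own table.

A node at depth $t$ receives $mN/\ell^t$ symbols in total, however the terminals are interleaved. Including initialization, at most $(m+1)N$ tables are thus computed at each of the $n+1$ depths. The total cost is $O(N\log N)$.

\end{document}
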